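\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\A}{\bm{A}}
\newcommand{\B}{\bm{B}}
\newcommand{\F}{\bm{F}}
\newcommand{\I}{\bm{I}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\AIP}{\mathrm{AIP}}
\newcommand{\BLP}{\mathrm{BLP}}
\newcommand{\code}[1]{\langle #1\rangle}
\newcommand{\lend}{{\triangleright}}
\DeclareMathOperator{\pcsp}{PCSP}
\DeclareMathOperator{\spcsp}{sPCSP}
\DeclareMathOperator{\pol}{Pol}
\DeclareMathOperator{\mean}{mean}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

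\title{Hardness of Rounding and Undecidability of PCSP Meta-Problems via Slack Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larrauri proved that rounding the relaxations $\AIP$, $\BLP$ and $\BLP+\AIP$ of a promise CSP can be as hard as any given TFNP problem, and that no algorithm recognises the templates these relaxations solve. We give a short, self-contained proof. One explicit construction, with two relations, treats all three algorithms. Slack variables let a finite template test linear equations, and thirteen affine forms describe the runs of a Turing machine.

The bounds also improve. The left structure has two elements for $\AIP$ and $\BLP$ and three for $\BLP+\AIP$, where TFNP-hardness previously used four, five and five. We obtain a template for $\BLP+\AIP$ with no computable rounding rule, a case not covered before. Finally, we give a direct proof of Larrauri's undecidability theorem for cyclic and weak near-unanimity polymorphisms.
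\end{abstract}

\section{Introduction}

For a constraint satisfaction problem (CSP) over a finite template, search reduces to decision, and the tractability criterion of the Dichotomy Theorem \cite{Bulatov,Zhuk} can be checked by an algorithm. Much less is known about \emph{promise} CSPs. Here a template is a pair of finite structures $\A\to\B$, and $\pcsp(\A,\B)$ asks to tell the instances that map to $\A$ from those that do not even map to $\B$. The standard algorithms are the affine integer programming relaxation $\AIP$, the basic linear programming relaxation $\BLP$ \cite{BBKO}, and their combination $\BLP+\AIP$ \cite{BGWZ}. When one of them solves $\pcsp(\A,\B)$, acceptance guarantees a homomorphism to $\B$ but does not produce one. Larrauri showed that finding it can be hard, and that the guarantee itself cannot be recognised.

\begin{theorem}[Main algorithmic result of \cite{Larrauri}, informal]\label{th:informal}
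For each $\Q\in\{\AIP,\BLP,\BLP+\AIP\}$, every TFNP problem reduces to rounding $\Q$ on some finite template that $\Q$ solves. Whether $\Q$ solves a given finite template is undecidable.
\end{theorem}

The proof in \cite{Larrauri}, the only earlier one we know, interprets grids in the minion of the algorithm. It passes to a locally finite quotient, shows that the interpretation survives, attaches local tilings by a sheaf-like construction, and closes the result to a polymorphism minion. Hardness is then transferred through promise minor condition problems. The three algorithms take five interpretations, each with its own verification.

We instead write down the templates and the hard instances directly. The algorithm only affects three parameters of the construction. The resulting statement, Theorem~\ref{th:main}, implies every item of the formal versions of Theorem~\ref{th:informal} \cite[Theorems 3.1--3.3]{Larrauri}, including their bounds on domain sizes. We also reprove the algebraic result of that paper.

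\begin{theorem}[{\cite[Theorem 1.2]{Larrauri}}]\label{th:algebraic}
Each of the following properties of a finite template $(\A,\B)$ with $|A|=3$ is undecidable.
\begin{enumerate}[label=(\arabic*)]
\item It has cyclic polymorphisms of (i) all prime arities, (ii) some arity $n\geq2$, (iii) all large enough prime arities, (iv) infinitely many prime arities.
\item It has weak near-unanimity polymorphisms of (i) all arities $n\geq 3$, (ii) some arity $n\geq3$, (iii) all large enough arities, (iv) infinitely many arities.
\end{enumerate}
\end{theorem}

We use no result of \cite{Larrauri}, but we keep several of its ideas. These are to place a computation among the solutions of a relaxation, to capture TFNP by machines that can run forever, to force colours by finite derivations, and to detect equality through a sign. In Theorem~\ref{th:algebraic}, the devices that single out one-element sets (a distinguished coordinate, and comparison and divisibility of sizes) also come from there. Local descriptions of computations go back to Wang \cite{Wang} and Cook \cite{Cook}, and their use for non-computability to Hanf \cite{Hanf}. Slack variables are a standard device of integer programming. What is new is their use in Lemma~\ref{le:slack}, together with an encoding of the input, the time and the tape position in a single number.

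\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and identify tuples in $A^n$ with maps $[n]\to A$.

\paragraph{Search Problems}
A \emph{TFNP problem} \cite{MP} is given by a polynomial-time decidable, polynomially bounded relation between words in which every input $x$ is related to some \emph{solution} $y$. The task is to find one. The subclass with unary inputs is TFNP$_1$. A \emph{many-one reduction} to a promise search problem consists of two polynomial-time maps. The first sends $x$ to an instance satisfying the promise. The second sends $x$ and any solution of that instance to a solution for $x$. A family of problems is \emph{TFNP-hard} if every TFNP problem reduces to one of its members.

\paragraph{Promise Constraint Satisfaction}
A structure $\A$ has universe $A$ and relations $R^A$, and $\A\to\B$ means that a homomorphism exists. A \emph{finite template} is a pair of finite structures with $\A\to\B$. Its \emph{polymorphisms} are the homomorphisms $f:\A^n\to\B$, and they form the set $\pol(\A,\B)$. For $\pi:[n]\to[n']$, the \emph{minor} $f^\pi$ is given by $f^\pi(\bm a)=f(\bm a\circ\pi)$. A map of arity $n\geq2$ is \emph{cyclic} if rotating its arguments does not change its value. A map of arity $n\geq 3$ is a \emph{weak near-unanimity} (WNU) if, for all $x,y$, it takes the same value on $(y,x,\dots,x),(x,y,\dots,x),\dots,(x,\dots,x,y)$.

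\paragraph{Efficient Algorithms and Rounding Problems}
A \emph{weighting} of a finite set $X$ is a map $\mu:X\to\QQ$ with sum $1$. We put $\E_\mu[g]=\sum_x\mu(x)g(x)$. For $\pi:X\to Y$, the \emph{image} $\mu^\pi$ gives $y$ the weight $\sum_{\pi(x)=y}\mu(x)$. Images under coordinate projections are called \emph{marginals}. Let
\begin{itemize}
\item $\M_\AIP(X)$ be the set of integral weightings of $X$,
\item $\M_\BLP(X)$ be the set of non-negative weightings of $X$, and
\item $\M_{\BLP+\AIP}(X)$ be the set of pairs $(p,q)\in\M_\BLP(X)\times\M_\AIP(X)$ such that $q$ vanishes wherever $p$ does. Images of pairs are taken componentwise.
\end{itemize}
The \emph{free structure} $\F_\Q(\A)$ \cite{BBKO} has universe $\M_\Q(A)$. A tuple lies in its relation $R$ if it is the tuple of marginals of a member of $\M_\Q(R^A)$. The algorithm $\Q$ \emph{accepts} a finite instance $\I$ if $\I\to\F_\Q(\A)$. Written out, this is the usual system of equations of the relaxation, with marginal equations for each position of each constraint, as in \cite{Larrauri}.

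Every instance that maps to $\A$ is accepted. We say that $\Q$ \emph{solves} $\pcsp(\A,\B)$ if every accepted instance maps to $\B$. In that case the \emph{rounding problem} $\spcsp_\Q(\A,\B)$ asks for a homomorphism $\I\to\B$, given an accepted instance $\I$.

\paragraph{Minions}
A \emph{minion homomorphism} $\xi:\M_\Q\to\pol(\A,\B)$ sends each $\mu\in\M_\Q([n])$, for each $n$, to an $n$-ary polymorphism, so that $\xi(\mu^\pi)=\xi(\mu)^\pi$. One exists exactly when $\Q$ solves $\pcsp(\A,\B)$ \cite{BBKO,BGWZ}. We only need the following standard observation, which says that $\xi$ is a rounding rule.

\begin{fact}\label{fact:rule}
Identify $A$ with $[|A|]$. If $\xi:\M_\Q\to\pol(\A,\B)$ is a minion homomorphism, then $\mu\mapsto\xi(\mu)(\id_A)$ is a homomorphism $\F_\Q(\A)\to\B$.
\end{fact}
\begin{proof}
Identify $R^A$ with $[|R^A|]$, and let $\pi_i:R^A\to A$ be the projections. For $\rho\in\M_\Q(R^A)$, the tuple $(\xi(\rho)(\pi_i))_i$ lies in $R^B$ because $\xi(\rho)$ is a polymorphism. Its $i$-th entry is $\xi(\rho^{\pi_i})(\id_A)$.
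\end{proof}

\section{Main Results}

\begin{theorem}\label{th:main}
Let $\Q\in\{\AIP,\BLP,\BLP+\AIP\}$. There is a structure $\A$, with two elements if $\Q$ is $\AIP$ or $\BLP$ and three otherwise, such that the family $\mathcal S$ of finite templates $(\A,\B)$ solved by $\Q$ has these properties.
\begin{enumerate}[label=(\arabic*)]
\item The problems $\spcsp_\Q(\A,\B)$ with $(\A,\B)\in\mathcal S$ form a TFNP-hard family.
\item It is undecidable whether a finite template $(\A,\B)$ belongs to $\mathcal S$.
\item For some $(\A,\B)\in\mathcal S$, no minion homomorphism $\M_\Q\to\pol(\A,\B)$ is computable.
\end{enumerate}
\end{theorem}

Item (1) includes TFNP$_1$-hardness. Table~\ref{tab:results} compares the domain sizes with those of \cite{Larrauri}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\AIP$ & $\BLP$ & $\BLP+\AIP$\\\hline
TFNP-hardness of rounding & 2 (4) & 2 (5) & 3 (5)\\
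TFNP$_1$-hardness of rounding & 2 (2) & 2 (2) & 3 (5)\\
Undecidability & 2 (2) & 2 (2) & 3 (5)\\
Non-computability & 2 (2) & 2 (2) & 3 (not obtained)\\\hline
\end{tabular}
\caption{The size of $A$ here and, in parentheses, in \cite{Larrauri}.}
\label{tab:results}
\end{table}

\section{Overview of the Proofs}

Consider $\AIP$ with $A=\{0,1\}$. An element of the free structure is determined by the weight it gives to $1$, so a homomorphism to $\B$ is a finite colouring of the integers. Suppose that we want to constrain the colours of $x$ and $y$ whenever $y=2x$. No Boolean relation has this line as its affine hull. We therefore use the Boolean relation
\[
y-2x=-z_1+z_2-z_3+\dots+z_m .
\]
The colour of each number records its sign, and $\B$ imposes the constraint on $x$ and $y$ only when all the \emph{slack variables} $z_j$ have sign zero. A colouring with truthful signs is thus constrained only on pairs with $y=2x$. On the other hand, an instance can force the slack variables to have sign zero, so every homomorphism from it to $\B$ must respect the constraint.

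This works for any system of affine equations. It also works for $\BLP$, with $A=\{-1,1\}$, and for $\BLP+\AIP$, with $A=\{-1,0,1\}$. So it suffices to describe computations by constraints on the colours of finitely many affine forms. For this we give each tape cell a numerical address, whose decimal digits record its position and the input received so far.

\subsection{Organization of the Paper}
Section~\ref{sec:sources} lists the machines we reduce from. Section~\ref{sec:definitions} turns machines into colouring constraints, and Section~\ref{sec:templates} turns those into templates. Section~\ref{sec:proofs} deduces Theorem~\ref{th:main} and then proves Theorem~\ref{th:algebraic}.

\section{Sources of Undecidability, Non-Computability and Hardness}\label{sec:sources}

A \emph{machine} is a Turing machine with tape cells $0,1,2,\dots$ that receives one \emph{letter} $\ell\in\{1,2\}$ at each step. Cell $0$ holds a symbol $\lend$ that is never written elsewhere. The head starts on cell $1$ of an otherwise blank tape, and a left move from cell $1$ leaves it in place. The state, the scanned symbol and the letter determine the next state, the move (left, right or stay), and a \emph{set} of symbols. The machine overwrites the scanned cell with any member of this set, and is \emph{stuck} if the set is empty.

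Let $\Gamma$ consist of the tape symbols and the pairs (state, tape symbol). A configuration is a sequence $C(0),C(1),\dots$ over $\Gamma$. The initial one is $(\lend,\iota,\square,\square,\dots)$, where $\square$ is the blank and $\iota$ is the pair (initial state, $\square$). Since choices affect only one cell, there are sets $\Delta_\ell(\cdot,\cdot,\cdot)\subseteq\Gamma$, computable from the machine, such that $C'$ is a successor of $C$ on the letter $\ell$ if and only if
\begin{equation}\label{eq:step}
C'(0)=\lend\quad\text{and}\quad C'(j)\in\Delta_\ell\bigl(C(j-1),C(j),C(j+1)\bigr)\ \text{ for all } j\geq1 .
\end{equation}
Here $\Delta_\ell(\square,\square,\square)=\{\square\}$. A \emph{run} on a word $\ell_1\ell_2\dots$ is a sequence $C_0,C_1,\dots$ in which $C_0$ is initial and $C_t$ is a successor of $C_{t-1}$ on $\ell_t$. A \emph{strategy} assigns a configuration $C_w$ to every $w\in\{1,2\}^*$, so that the empty word gets the initial configuration and $C_{w\ell}$ is a successor of $C_w$ on $\ell$.

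\begin{proposition}\label{prop:sources}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For every TFNP problem there are a machine with a strategy and a polynomial-time map $x\mapsto w_x$ to non-empty words, such that a solution for $x$ can be read in polynomial time from any run on $w_x$.
\item From a deterministic Turing machine $T$ one can compute a machine that has a strategy if $T$ does not halt on the empty input, and otherwise has no run on $1^n$ for some $n\geq1$.
\item Some machine has a strategy but no computable run on the infinite word $111\dots$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that inputs are binary. Encode $x$ by writing $11$ for each zero, $12$ for each one, and a final $2$. The machine copies the bits to its tape as they arrive. After the final $2$ it ignores all letters, guesses a word $y$ within the length bound, and checks that $y$ is a solution. If so, it idles forever with $y$ marked on the tape. If not, it gets stuck. Guessing a fixed solution for each $x$ is a strategy. Let $w_x$ be the encoding of $x$, padded with ones to a polynomial length by which the check must have ended.

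(2) The machine ignores its letters, simulates $T$, and gets stuck if $T$ halts.

(3) There are disjoint computably enumerable sets $W_0,W_1$ such that no computable set contains $W_1$ and avoids $W_0$ \cite{Kleene}. The machine ignores its letters. At stage $i=0,1,\dots$ it guesses a bit $b_i$, enumerates both sets for $i$ steps, and gets stuck if some $j\leq i$ has appeared in $W_{1-b_j}$. It runs forever exactly when $\{j\mid b_j=1\}$ contains $W_1$ and avoids $W_0$. Such guesses exist, and they are never computable.
\end{proof}

\section{Main Definitions}\label{sec:definitions}

\subsection{Codes and Addresses}
Fix $\beta\in\{10,\frac1{10}\}$. Put $s_\ell(u)=\beta(u+\ell)$ and $s=s_1$. The \emph{code} $\code w$ of a word $w\in\{1,2\}^*$ is $0$ for the empty word, and $\code{w\ell}=s_\ell(\code w)$. Thus $\code{\ell_n\dots\ell_1}=\sum_i\ell_i\beta^i$. An \emph{address} is a number of the form
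\[
\code w+3\code{w'} .
\]
Its decimal digits are $d+3d'\leq8$, where $d,d'\in\{0,1,2\}$ are the corresponding digits of the two codes. Hence an address determines both $w$ and $w'$. Addresses are even integers if $\beta=10$, and lie in $[0,1]$ if $\beta=\frac1{10}$.

\subsection{Colourings}
Let $M$ be a machine. A map $c$ from a set of rationals to $\Gamma$ \emph{obeys $M$ at} $(u,v)\in\QQ^2$ if it is defined at all the arguments below and satisfies these rules.
\begin{enumerate}[label=(R\arabic*)]
\item $c(0)=\lend$ and $c(3s(0))=\iota$.
\item If $c(u)=c(v)=\lend$, then $c(s_1(u))=c(s_2(u))=c(s(v))=\lend$ and $c(3s(s(v)))=\square$.
\item If $c(u)=c(v)=\lend$, then for $\ell=1,2$,
\[
c\bigl(s_\ell(u)+3s(v)\bigr)\in\Delta_\ell\bigl(c(u+3v),\ c(u+3s(v)),\ c(u+3s(s(v)))\bigr).
\]
\end{enumerate}
The arguments of $c$ here are $k=13$ affine forms $L_1(u,v),\dots,L_k(u,v)$, which do not depend on $M$. We number them so that $L_1=u$, $L_2=v$, and $L_3$ is the constant $3s(0)=3\beta$. The rules say that
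\[
\bigl(c(L_1(u,v)),\dots,c(L_k(u,v))\bigr)\in P_M
\]
for a set $P_M\subseteq\Gamma^k$ computable from $M$. If $u$ and $v$ are codes, then every $L_i(u,v)$ is an address.

\begin{lemma}[Strategies give colourings]\label{le:encode}
If $M$ has a strategy, then some $c:\QQ\to\Gamma$ obeys $M$ at every pair of rationals.
\end{lemma}
\begin{proof}
Put $c(\code w+3\code{w'})=C_w(|w'|)$, and give all other rationals the colour $\square$. Then (R1) holds, and the numbers coloured $\lend$ are exactly the codes. So in (R2) and (R3) we may assume that $u=\code w$ and $v=\code{w'}$. Rule (R2) holds because $s_1,s_2$ preserve codes and cell $|w'|+2$ is initially blank. Rule (R3) is \eqref{eq:step} for $C_w$ and $C_{w\ell}$ at $j=|w'|+1$.
\end{proof}

For a word $w=\ell_1\dots\ell_n$ with $n\geq1$, put $u_t=\code{\ell_1\dots\ell_t}$, $v_j=\code{1^j}$, and
\[
S_w=\{(u_t,v_j)\mid 0\leq t<n,\ 0\leq j<2n\}.
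\]

\begin{lemma}[Colourings give runs]\label{le:decode}
Suppose that $c$ obeys $M$ at every pair in $S_w$. Let $C_t(j)=c(u_t+3v_j)$ for $j\leq t+1$, and $C_t(j)=\square$ for $j>t+1$. Then $C_0,\dots,C_n$ is a run of $M$ on $w$.
\end{lemma}
\begin{proof}
By (R1) and repeated use of (R2), we have $c(u_t)=c(v_j)=\lend$ for $t\leq n$ and $j\leq 2n$. So the conclusions of (R2) and (R3) hold throughout $S_w$. We show by induction on $t\leq n$ that $C_0,\dots,C_t$ is a run and that $C_t(j)=c(u_t+3v_j)$ for all $j\leq 2n+1-t$. For $t=0$ this follows from (R1) and (R2).

Let $t<n$. Put $C'(j)=c(u_{t+1}+3v_j)$ for $j\leq 2n-t$, and $C'(j)=\square$ otherwise. We check \eqref{eq:step} for $C_t$, $C'$ and $\ell_{t+1}$. First, $C'(0)=c(u_{t+1})=\lend$. For $1\leq j\leq2n-t$, use (R3) at $(u_t,v_{j-1})$ and the induction hypothesis. For $j>2n-t$, all four cells involved are blank, because $2n-t\geq t+2$. So $C'$ is a successor of $C_t$. After $t+1$ steps the tape is blank beyond cell $t+2$, and hence $C'=C_{t+1}$.
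\end{proof}

\section{From Colourings to Templates}\label{sec:templates}

The algorithm $\Q$ determines a set $A$, a function $e:A\to\{-1,1\}$, and the base $\beta$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
\Q & A & e(a) & \beta\\\hline
\AIP & \{0,1\} & 1 & 10\\
\BLP & \{-1,1\} & 1 & 1/10\\
\BLP+\AIP & \{-1,0,1\} & (-1)^a & 10
\end{array}
\]
The \emph{mean} of a weighting $\mu$ of $A$ is $\mean(\mu)=\sum_a a\mu(a)$. The weighting will represent the number $\mean(\mu)/\E_\mu[e]$. The denominator matters only for $\BLP+\AIP$. There it makes our equations homogeneous, so that one fixed distribution satisfies them all.

\subsection{The Left Structure}
Write $L_i(u,v)=\alpha_iu+\gamma_iv+\eta_i$. Let $G$ consist of the following functions of $\bm a\in A^k$, for $i\in[k]$:
\begin{equation}\label{eq:G}
200\bigl(a_i-\alpha_ia_1-\gamma_ia_2-\eta_i\,e(a_1)\bigr)
\qquad\text{and}\qquad
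200\bigl(e(a_i)-e(a_1)\bigr).
\end{equation}
Their values are even integers, since $\alpha_i,\gamma_i,\eta_i$ are multiples of $\frac1{100}$. Let $m=2+2\max_{g,\bm a}|g(\bm a)|$. The structure $\A$ has two relations:
\begin{align*}
N^A&=\{(a,a')\in A^2\mid a+a'=0\},\\
R^A&=\Bigl\{(\bm a,\bm z)\in A^k\times A^{G\times[m]}\Bigm| g(\bm a)=\sum_{j=1}^m(-1)^jz_{g,j}\ \text{ for all } g\in G\Bigr\}.
\end{align*}
The first $k$ coordinates of $R$ are its \emph{main} coordinates, and the others are its \emph{slack} coordinates. Every $\bm a\in A^k$ extends to a tuple in $R^A$. Indeed, the alternating sum takes all integer values in $[-m/2,m/2]$ on $\{0,1\}^m$, and all even values in $[-m,m]$ on $\{-1,1\}^m$. By linearity, every weighting $\rho$ of $R^A$ satisfies
\begin{equation}\label{eq:linear}
\E_\rho[g(\bm a)]=\sum_{j=1}^m(-1)^j\,\E_\rho[z_{g,j}]\qquad\text{for all }g\in G.
\end{equation}
A \emph{lift} of a weighting $\lambda$ of $A^k$ is a weighting of $R^A$ whose image on the main coordinates is $\lambda$ and whose slack marginals all have mean zero.

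\begin{lemma}[Slack lemma]\label{le:slack}
Let $\lambda$ be a weighting of $A^k$ with $\E_\lambda[g]=0$ for all $g\in G$.
\begin{enumerate}[label=(\arabic*)]
\item If $A=-A$ and $\lambda$ is non-negative, then $\lambda$ has a non-negative lift, which is positive everywhere if $\lambda$ is.
\item If $\{0,1\}\subseteq A$ and $\lambda$ is integral, then $\lambda$ has an integral lift.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Draw $\bm a$ from $\lambda$, and then draw one of its extensions in $R^A$ uniformly. Fix $\bm a$ and $g$. Since $A=-A$, the tuple $((-1)^jz_{g,j})_j$ is uniform among the tuples in $A^m$ with sum $g(\bm a)$. By symmetry, each of its entries has expectation $g(\bm a)/m$. Averaging over $\bm a$ gives zero.

(2) Put the weight $\lambda(\bm a)$ on one extension of each $\bm a$. We now correct the slack means. For $g\in G$ and $j<m$, the choice of $m$ gives a tuple in $R^A$ with $z_{g,j}=z_{g,j+1}=0$. Changing both entries to $1$ gives another tuple in $R^A$. Moving an integer weight $d$ from the first tuple to the second adds $d$ to the means of $z_{g,j}$ and $z_{g,j+1}$. It changes neither the other means nor the image on $A^k$. For each $g$, use this to make the means of $z_{g,1},\dots,z_{g,m-1}$ zero, in that order. The mean of $z_{g,m}$ is then zero by \eqref{eq:linear}.
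\end{proof}

\subsection{The Right Structure and the Instances}
For a machine $M$, let $\B_M$ have universe $\Gamma\times\{-1,0,1\}$. We call the two components of an element its \emph{colour} and its \emph{sign}.
\begin{itemize}
\item A pair lies in $N^{B_M}$ if its signs add up to zero.
\item A tuple lies in $R^{B_M}$ if some slack entry has non-zero sign, or if the colours of the main entries form a tuple in $P_M$.
\end{itemize}
The structure $\B_M$ is computable from $M$. The function $200(a_3-3\beta e(a_1))\in G$ never vanishes, so every tuple in $R^A$ has a non-zero slack entry. Hence $a\mapsto(\square,a)$ is a homomorphism, and $(\A,\B_M)$ is a finite template for every $M$.

For a set $S$ of pairs of codes, possibly infinite, we define a structure $\I_S$. Each $(u,v)\in S$ contributes the constraint
\[
R\bigl(L_1(u,v),\dots,L_k(u,v),\ \bm z^{u,v}\bigr),
\]
where $\bm z^{u,v}$ is a tuple of fresh \emph{slack elements}, and the constraint $N(z,z)$ for each of these elements $z$. The universe of $\I_S$ consists of the addresses and slack elements that occur. Constraints share an element whenever they mention the same address.

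\begin{proposition}\label{prop:template}
Let $\F=\F_\Q(\A)$.
\begin{enumerate}[label=(\arabic*)]
\item If $M$ has a strategy, then $\F\to\B_M$. In particular, $\Q$ solves $\pcsp(\A,\B_M)$.
\item There is a homomorphism $\I_S\to\F$ that sends each address $x$ to an element $\mu_x$ computable from $x$. In particular, $\Q$ accepts $\I_S$ when $S$ is finite.
\item Under any homomorphism $\I_S\to\B_M$, the colours of the addresses obey $M$ at every pair in $S$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $\BLP+\AIP$ we look only at the integral component of each pair. Then $\E_\mu[e]\neq0$ for every element $\mu$ of $\F$: this number is $1$ for $\AIP$ and $\BLP$, and odd for $\BLP+\AIP$. Put $\val(\mu)=\mean(\mu)/\E_\mu[e]$, take $c$ from Lemma~\ref{le:encode}, and map
\[
\mu\longmapsto\bigl(c(\val(\mu)),\ \sgn(\mean(\mu))\bigr).
\]
The means of a pair in $N^F$ add up to zero, so $N$ is preserved. Now consider the marginals of a weighting $\rho$ of $R^A$, and let $\nu_1,\dots,\nu_k$ be the main ones. If some slack marginal has non-zero mean, there is nothing to check. Otherwise $\E_\rho[g(\bm a)]=0$ for all $g\in G$, by \eqref{eq:linear}. By \eqref{eq:G}, the numbers $\E_{\nu_i}[e]$ then have a common value $d\neq0$, and
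\[
\mean(\nu_i)=\alpha_i\mean(\nu_1)+\gamma_i\mean(\nu_2)+\eta_i\,d .
\]
Dividing by $d$ gives $\val(\nu_i)=L_i(\val(\nu_1),\val(\nu_2))$. Since $c$ obeys $M$ everywhere, the main colours form a tuple in $P_M$.

(2) Listing weights in increasing order of $a\in A$, let $\mu_x$ be
\[
(1-x,\ x),\qquad
\Bigl(\frac{1-x}2,\ \frac{1+x}2\Bigr),\qquad
(p,q_x)=\Bigl(\bigl(\tfrac14,\tfrac12,\tfrac14\bigr),\ \bigl(-\tfrac x2,1,\tfrac x2\bigr)\Bigr)
\]
for $\AIP$, $\BLP$ and $\BLP+\AIP$ respectively. By the choice of $\beta$, we have $\mu_x\in\M_\Q(A)$ for every address $x$. The weighting $p$ has mean $0$ and $\E_p[e]=0$. Each of the other three has mean $x$ and $\E[e]=1$.

Let $(u,v)\in S$ and $x_i=L_i(u,v)$. Form the product weighting $\lambda(\bm a)=\prod_i\mu_{x_i}(a_i)$, separately in each component for $\BLP+\AIP$. Its marginals are the $\mu_{x_i}$, so \eqref{eq:G} gives $\E_\lambda[g]=0$ for all $g\in G$. Lemma~\ref{le:slack} gives a lift in $\M_\Q(R^A)$. For $\BLP+\AIP$, the two lifts form a valid pair because the non-negative one is positive everywhere.

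Send the elements of $\bm z^{u,v}$ to the slack marginals of this lift. This satisfies the $R$-constraint. A weighting $\nu$ of $A$ with mean zero is concentrated on $0$ if $A=\{0,1\}$, and satisfies $\nu(a)=\nu(-a)$ otherwise. So putting weight $\nu(a)$ on each $(a,-a)\in N^A$, in each component, witnesses the $N$-constraints.

(3) The constraint $N(z,z)$ forces each slack element to have sign zero. The $R$-constraint of $(u,v)$ then puts the colours of $L_1(u,v),\dots,L_k(u,v)$ in $P_M$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proofs}

\subsection{The AIP, BLP and BLP + AIP Algorithms}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For each item, let $M$ be the machine from the same item of Proposition~\ref{prop:sources}.

(1) By Proposition~\ref{prop:template}(1), $(\A,\B_M)\in\mathcal S$. Map an input $x$ to $\I_S$, where $S=S_{w_x}$. With $n=|w_x|$, this instance has $O(n^2)$ constraints and its addresses have $O(n)$ digits, so it can be built in polynomial time. It is accepted by Proposition~\ref{prop:template}(2). By Proposition~\ref{prop:template}(3) and Lemma~\ref{le:decode}, any homomorphism $\I_S\to\B_M$ displays a run on $w_x$. From this run we read a solution for $x$.

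(2) If $T$ does not halt, then $M$ has a strategy, and so $(\A,\B_M)\in\mathcal S$. If $T$ halts, then $M$ has no run on some word $w=1^n$. The instance $\I_{S_w}$ is accepted, but it does not map to $\B_M$, by Proposition~\ref{prop:template}(3) and Lemma~\ref{le:decode}. So $(\A,\B_M)\notin\mathcal S$. Deciding $\mathcal S$ would therefore decide the halting problem.

(3) Again $(\A,\B_M)\in\mathcal S$. Suppose that $\xi:\M_\Q\to\pol(\A,\B_M)$ is a computable minion homomorphism. For an address $x$, let $c(x)$ be the colour of $\xi(\mu_x)(\id_A)$. This map is computable. Apply Fact~\ref{fact:rule} and Proposition~\ref{prop:template}(2),(3) with $S$ the set of all pairs of codes: $c$ obeys $M$ at all such pairs. Lemma~\ref{le:decode}, applied to $1^n$ for every $n$, now gives a computable run on $111\dots$, a contradiction.
\end{proof}

\subsection{Weak Near-Unanimity and Cyclic Polymorphisms}

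In this subsection $A=\{0,1,2\}$. We write a tuple in $A^n$ as the pair $(X,Y)$ of disjoint subsets of $[n]$ on which it equals $1$ and $2$, and we put $X^c=[n]\setminus X$.

A condition on maps $f:A^n\to B$ is \emph{local} if it says that all $5$-ary minors of $f$ lie in a fixed set $P$ of maps $A^5\to B$. This covers any fixed requirement, imposed for all choices of four pairwise disjoint and possibly empty sets, on the values of $f$ at pairs of unions of these sets and the rest of $[n]$. Conjunctions of local conditions are local.

A local condition defines the polymorphisms of an explicit pair of structures \cite{Pippenger,BG}. Take one relation with coordinates indexed by $A^5$. Let it consist of the five projections $A^5\to A$ in $\A$, and of $P$ in $\B$. Applying $f$ to $n$ projections produces a $5$-ary minor, and every such minor arises in this way. So the homomorphisms $\A^n\to\B$ are exactly the maps that satisfy the condition.

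The next lemma uses local conditions to recognise singletons. It has a WNU case and a cyclic case. Call $n$ \emph{admissible} if $n\geq3$ in the first case, and if $n$ is prime in the second.

\begin{lemma}\label{le:units}
There are finite sets $K_1\subseteq K$ and a local condition on maps $\kappa:A^n\to K$ with the following properties, where $D\subseteq[n]$ is called a \emph{unit} if $\kappa(D,D^c)\in K_1$.
\begin{enumerate}[label=(\arabic*)]
\item If a WNU (resp.\ cyclic) map satisfies the condition, then every singleton is a unit.
\item For admissible $n$, some WNU (resp.\ cyclic) map satisfies the condition and has only singletons as units. For $n=1$, some map satisfies it and has no units.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof for WNUs]
Let $K=\{\mathsf{empty},\mathsf{unit},\mathsf{light},\mathsf{heavy}\}$ and $K_1=\{\mathsf{unit}\}$. Write $\chi(X)=\kappa(X,X^c)$. For pairwise disjoint $X,Y,Z$ we require:
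\begin{enumerate}[label=(W\arabic*)]
\item $\chi(X)\neq\chi(X^c)$.
\item If $\chi(X)=\chi(Y)=\chi(Z)\neq\mathsf{unit}$, then $\chi(X\cup Y)=\chi(X)$.
\end{enumerate}

(1) For a WNU, $\chi$ has the same value on all singletons. Suppose that this value is not $\mathsf{unit}$. Applying (W2) to $[i],\{i+1\},\{i+2\}$ for $i=1,\dots,n-2$ gives $\chi([n-1])=\chi(\{n\})$, contrary to (W1).

(2) Let $\kappa(X,Y)$ depend only on $X$. It is $\mathsf{empty}$ if $X=\emptyset$ and $\mathsf{unit}$ if $|X|=1$. A larger set $X$ is $\mathsf{heavy}$ if $1\in X$ or $|X|\geq n-1$, and $\mathsf{light}$ otherwise. This map is constant on singletons and constant on their complements, so it is a WNU.

The complement of a set of size at most one is heavy. If $X$ and $X^c$ both have size at least two, then exactly one of them is heavy. This proves (W1). Two heavy sets always meet. If $X,Y,Z$ are disjoint and light, then $X\cup Y$ omits $1$ and has size at most $n-2$, so it is light. Three empty sets pose no problem, so (W2) holds. For $n=1$, make $\emptyset$ empty and $[1]$ heavy.
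\end{proof}

\begin{proof}[Proof for cyclic maps]
The value $\kappa(X,Y)$ consists of two bits, read as the statements $X\preceq Y$ and $X\mid Y$. A set $D$ is a unit if $D\mid D^c$. For pairwise disjoint $X,Y,Z$ we require:
\begin{enumerate}[label=(C\arabic*)]
\item $X\preceq Y$ or $Y\preceq X$. If $X\preceq Y$ and $Y\preceq Z$, then $X\preceq Z$.
\item If $X\preceq Y$ and $Y\preceq X$, then $X\mid Y$. If $X\mid Y$ and $X\mid Z$, then $X\mid Y\cup Z$.
\end{enumerate}

(1) By (C1), either $\{1\}\preceq\{2\}$ or $\{2\}\preceq\{1\}$. By cyclicity, there is $d\in\{1,-1\}$ with $\{i\}\preceq\{i+d\}$ for all $i$ modulo $n$. Transitivity along the cycle gives $\{i\}\preceq\{j\}$ for all $i\neq j$. By (C2) we get $\{i\}\mid\{j\}$ for all $i\neq j$, and then $\{i\}\mid\{i\}^c$.

(2) Let $X\preceq Y$ mean $|X|\leq|Y|$. Let $X\mid Y$ mean $|Y|=r|X|$ for some integer $r\geq1$. This map is symmetric and satisfies (C1) and (C2). A unit $D$ has $n=(r+1)|D|$. This forces $|D|=1$ if $n$ is prime, and is impossible if $n=1$.
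\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:algebraic}]
Given a deterministic Turing machine $T$, take a deterministic machine that ignores its letters and simulates $T$ on the empty input. If $T$ halts, the machine moves to cell $1$ and idles there in a special final state. Let $C_0,C_1,\dots$ be its run. As in \eqref{eq:step}, we can compute a map $\delta:\Gamma^3\to\Gamma$ with $C_{t+1}(j)=\delta(C_t(j-1),C_t(j),C_t(j+1))$ for $j\geq1$. Let $H\subseteq\Gamma$ consist of the pairs containing the final state. Then $C_t(1)\in H$ holds for all large $t$ if $T$ halts, and for no $t$ otherwise.

Fix $\Omega\subseteq\Gamma$. We require of a map $f=(\kappa,\tau):A^n\to K\times\Gamma$ that $\kappa$ satisfies the condition of Lemma~\ref{le:units} and that, for pairwise disjoint $X,Y,D,D'$:
\begin{enumerate}[label=(T\arabic*)]
\item $\tau(\emptyset,Y)=\lend$.
\item If $D$ is a unit, then $\tau(D,\emptyset)=\iota$ and $\tau(D,D^c)\in\Omega$.
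\item If $D$ and $D'$ are units, then $\tau(X\cup D\cup D',\emptyset)=\square$ and
\[
\tau(X\cup D,\,Y\cup D')=\delta\bigl(\tau(X,Y),\ \tau(X\cup D,Y),\ \tau(X\cup D\cup D',Y)\bigr).
\]
\end{enumerate}
This condition is local, so it defines a pair $(\A,\B)$ computable from $T$ and $\Omega$. For $n=1$ it is satisfied by a map $\kappa$ without units together with $\tau\equiv\lend$. Hence $\A\to\B$.

Suppose that $f$ is an $n$-ary WNU (resp.\ cyclic) polymorphism. Then all singletons are units, and we claim that
\begin{equation}\label{eq:tau}
\tau(X,Y)=C_{|Y|}(|X|).
\end{equation}
If $X$ or $Y$ is empty, this is immediate from (T1)--(T3). Otherwise, split one element off each of $X$ and $Y$, apply (T3), and use induction on $|Y|$. Now (T2) gives $C_{n-1}(1)\in\Omega$.

Conversely, let $n$ be admissible and $C_{n-1}(1)\in\Omega$. Take $\kappa$ from Lemma~\ref{le:units}(2), and define $\tau$ by \eqref{eq:tau}. All units are singletons, so (T1)--(T3) hold. Since $\tau$ is symmetric, $f$ is a WNU (resp.\ cyclic) polymorphism.

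Thus for $\Omega=\Gamma\setminus H$, property (i) holds exactly when $T$ does not halt. For $\Omega=H$, each of (ii), (iii) and (iv) holds exactly when $T$ halts.
\end{proof}

\section{Discussion}

\paragraph{The Search vs Decision Question}
As in \cite{Larrauri}, hardness of rounding does not separate search from decision. Our hard instances are accepted by the relaxation but do not map to $\A$: their $N$-constraints demand zero slack, which no tuple of $R^A$ has. They therefore lie outside the promise of the usual search problem.

\paragraph{Small Templates}
For $\BLP+\AIP$ we used three elements, because the two halves of Lemma~\ref{le:slack} need $A=-A$ and $\{0,1\}\subseteq A$. We do not know whether two elements suffice in this case. The right structure $\B_M$ has $3|\Gamma|$ elements, so the construction says nothing about templates in which both domains are small.

\begin{thebibliography}{99}
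\small
\bibitem{BBKO} L.~Barto, J.~Bul\'in, A.~Krokhin and J.~Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \emph{J. ACM} 68(4), 2021.
\bibitem{BG} J.~Brakensiek and V.~Guruswami. Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy. \emph{SIAM J. Comput.} 50(6), 2021.
\bibitem{BGWZ} J.~Brakensiek, V.~Guruswami, M.~Wrochna and S.~\v{Z}ivn\'y. The power of the combined basic linear programming and affine relaxation for promise constraint satisfaction problems. \emph{SIAM J. Comput.} 49(6), 2020.
\bibitem{Bulatov} A.~A.~Bulatov. A dichotomy theorem for nonuniform CSPs. In \emph{Proc. FOCS}, 2017.
\bibitem{Cook} S.~A.~Cook. The complexity of theorem-proving procedures. In \emph{Proc. STOC}, 1971.
\bibitem{Hanf} W.~Hanf. Nonrecursive tilings of the plane.~I. \emph{J. Symbolic Logic} 39(2), 1974.
\bibitem{Kleene} S.~C.~Kleene. A symmetric form of G\"odel's theorem. \emph{Indag. Math.} 12, 1950.
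\bibitem{Larrauri} A.~Larrauri. Ineffectiveness for search and undecidability of PCSP meta-problems. arXiv:2504.04639, 2025.
\bibitem{MP} N.~Megiddo and C.~H.~Papadimitriou. On total functions, existence theorems and computational complexity. \emph{Theoret. Comput. Sci.} 81(2), 1991.
\bibitem{Pippenger} N.~Pippenger. Galois theory for minors of finite functions. \emph{Discrete Math.} 254, 2002.
\bibitem{Wang} H.~Wang. Dominoes and the AEA case of the decision problem. In \emph{Proc. Symposium on Mathematical Theory of Automata}, 1963.
\bibitem{Zhuk} D.~Zhuk. A proof of the CSP dichotomy conjecture. \emph{J. ACM} 67(5), 2020.
\end{thebibliography}

\end{document}
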